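\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}^{\top}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\begin{center}
{\bf\large An isoperimetric inequality in Cartan--Hadamard manifolds\\ with a log-convex density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $M$ be a Cartan--Hadamard manifold in which volume and perimeter are weighted by a density $f=e^\phi$. Suppose that $\phi$ has minimum value $0$ and that its Hessian dominates that of a radial Euclidean model $h(|x|)$, where $h(0)=h'(0)=0$ and $h'$ is non-decreasing and convex. No symmetry is required of $M$ or of $f$. We find the best lower bound for weighted perimeter in terms of weighted volume, in every dimension. Up to a critical volume the bound is the perimeter of a centred ball in the model, and beyond that volume it is linear. We identify the cases of equality and prove the same inequality for fillings of cycles of any codimension. In particular we obtain the sharp isoperimetric inequality under the conditions $\sec\leq0$ and $\Hess\phi\geq c$.
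\end{abstract}

\section{Introduction}

Let $(M,g)$ be a Cartan--Hadamard manifold of dimension $n\geq2$, that is, a complete simply connected smooth Riemannian manifold of non-positive sectional curvature. Let $f=e^\phi$ with $\phi\in C^2(M)$. A set $E\subset M$ of locally finite perimeter has weighted volume and perimeter
\[
V_f(E):=\int_Ef\,d\mathrm{vol},\qquad P_f(E):=\int_Mf\,d|D\chi_E|.
\]
We compare these with the same quantities for a Euclidean density $e^{h(|x|)}$, where
\begin{equation}\label{h}
h\in C^2([0,+\infty)),\quad h(0)=h'(0)=0,\quad h'\text{ is non-decreasing and convex.}
\end{equation}
Fix $o\in M$ and put $r:=d(o,\cdot)$. The hypothesis on the density is
\begin{equation}\label{phi}
\phi(o)=0,\quad\nabla\phi(o)=0,\quad
\Hess\phi\geq h''(r)\,dr^2+\frac{h'(r)}{r}\,(g-dr^2)\ \text{ on }M\setminus\{o\}.
\end{equation}
There are two basic examples. The radial function $\phi=h(r)$ satisfies (\ref{phi}) on every Cartan--Hadamard manifold; this covers the densities $e^{cr^p}$ with $c>0$ and $p\geq2$. Secondly, any $\phi$ with $\min\phi=0$ and $\Hess\phi\geq cg$, where $c\geq0$, satisfies (\ref{phi}) with $h(t)=ct^2/2$.

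For an integer $k\geq1$ let $\sigma_k$ be the area of the unit sphere $\mathbb S^k$. The centred ball of radius $R$ in the $(k+1)$-dimensional model has weighted perimeter and volume
\[
A(R):=\sigma_kR^ke^{h(R)},\qquad V(R):=\int_0^RA\,dt .
\]
If $h\not\equiv0$ then $A/V$ has a unique minimum point $R_*$ (Lemma \ref{model}). If $h\equiv0$ we set $R_*:=+\infty$. Put $v_*:=V(R_*)$ and
\begin{equation}\label{profile}
I_k(v):=\begin{cases}
A(R)&\text{if }v=V(R)\leq v_*;\\
A(R_*)\,v/v_*&\text{if }v>v_*.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $M$ be a Cartan--Hadamard manifold of dimension $n\geq2$ and assume (\ref{h}) and (\ref{phi}). Then
\begin{equation}\label{iso}
P_f(E)\geq I_{n-1}(V_f(E))
\end{equation}
for each set $E$ of locally finite perimeter with $V_f(E)<+\infty$. For each $v>0$ the number $I_{n-1}(v)$ is the largest lower bound valid for all such $M$ and $\phi$.
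\end{theorem}

\noindent To describe the extremal sets put $R_0:=\sup\{h'=0\}\in[0,+\infty]$ and $v_0:=V(R_0)$, with $k=n-1$.

\begin{theorem}\label{equality}
Under the hypotheses of Theorem \ref{main} let $E$ be a bounded set with $V_f(E)=v=V(R)>0$ for which (\ref{iso}) is an equality. Then, up to a null set,
\begin{itemize}
\item[(i)] if $v\leq v_0$ then $E$ is isometric to a Euclidean ball and $\phi=0$ on $E$;
\item[(ii)] if $v>v_0$ then $v\leq v_*$ and $E=B(o,R)$; this ball is flat and $\phi=h(r)$ on it.
\end{itemize}
\end{theorem}

\noindent Theorem \ref{main} is the case of codimension one of a filling inequality. For an integral current $T$ with mass measure $\mu_T$ write $\M_f(T):=\int f\,d\mu_T$. If $T$ is a cycle with compact support put
\[
F(T):=\inf\{\M_f(S):S\text{ is an integral current with compact support and }\partial S=T\}.
\]

\begin{theorem}\label{filling}
Under the hypotheses of Theorem \ref{main} let $1\leq k\leq n-1$. Then $\M_f(T)\geq I_k(F(T))$ for each integral $k$-cycle $T$ in $M$ with compact support.
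\end{theorem}

Brakke's conjecture (\cite{RCBM} Conjecture 3.12) asserts that centred balls are isoperimetric for a radial log-convex density on $\mathbb R^n$. The case $e^{c|x|^2}$ is due to Borell \cite{Borell}, and further cases appear in \cite{KZ} and \cite{FM}. Chambers \cite{Chambers} proved the conjecture for smooth densities. McGillivray \cite{McG}, whose paper is our starting point, proved it in the plane for an arbitrary non-decreasing convex $h$, together with a uniqueness theorem. Versions in real hyperbolic space are given in \cite{LX} and \cite{Silini}. In all of this work both the space and the density are rotationally symmetric.

Log-convexity is an upper bound on the Bakry--\'Emery curvature of the density. It is therefore natural to ask whether these results reflect a comparison theorem that needs curvature bounds only, as the Gaussian isoperimetric inequality does for lower bounds \cite{BL}. For constant density this is the Cartan--Hadamard conjecture. It was proved for $n=2,3,4$ in \cite{Weil}, \cite{Kleiner}, \cite{Croke}, and very recently for $n=5$ in \cite{CGW1} (see also \cite{CGW2}) and in all dimensions in \cite{O1} (see also \cite{ADNR}). The unweighted filling inequality is due to Almgren \cite{Almgren} in $\mathbb R^n$ and is extended to CAT(0) spaces in \cite{O2}.

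Theorems \ref{main} and \ref{filling} give such a comparison theorem, and to our knowledge it is the first sharp one with a non-constant log-convex density. When $\phi=0$ they reduce to the Euclidean Cartan--Hadamard inequality and to Almgren's inequality on $M$. Condition (\ref{h}) is stronger than convexity of $h$, so they do not contain the radial theorems of \cite{Chambers} and \cite{McG} in full. We leave open whether the comparison holds for every non-decreasing convex $h$, for example for $h(t)=t$.

The paper is arranged as follows. Section 2 collects facts about the model and about comparison geometry. In Section 3 we follow the scheme of \cite{Almgren}: a counterexample gives rise to an extremal cycle with bounded generalised mean curvature. Section 4 proves a sharp Sobolev inequality on such a cycle. We claim no novelty for the method of that section. Testing a second variation with a balanced conformal map goes back to \cite{Hersch}, \cite{LY} and \cite{FL}, and its use in non-positive curvature belongs to the recent work on the unweighted problem (\cite{O1}, \cite{O2}, \cite{ADNR}). We include a proof because we need variable mean curvature. The density is dealt with in Sections 5 and 6. There we test the Sobolev inequality with a power of $f$ and find a vector field whose first variation reduces the result to an inequality in one real variable. The main theorems are deduced in Section 7.

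\section{Preliminaries}

From now on (\ref{h}) and (\ref{phi}) are in force, $k$ is fixed and $I:=I_k$.

\smallskip
\noindent{\em The model.} By (\ref{h}) the function $h'(t)/t$ is non-decreasing and extends continuously to $t=0$. Put
\[
K(t):=\frac{A'(t)}{A(t)}=\frac kt+h'(t),\qquad J(t):=\frac{V(t)}{A(t)}
\]
for $t>0$, and $J(0):=0$. The function $K$ is strictly convex, and
\begin{equation}\label{Jode}
J'=1-KJ.
\end{equation}

\begin{lemma}\label{model}
There exists $R_*\in(0,+\infty]$, finite if and only if $h\not\equiv0$, such that $J'>0$ on $(0,R_*)$ and $J'<0$ on $(R_*,+\infty)$. The function $I$ is continuous and increasing, and $I'(V(R))=K(R)$ for $0<R<R_*$.
\end{lemma}

\noindent{\em Proof.} The function $AJ'=A-KV$ tends to $0$ at the origin and has derivative $-K'V$. Now $K'$ is strictly increasing and is negative near $0$. If $h\equiv0$ it stays negative. Otherwise it is eventually bounded below by a positive constant, so that $AJ'$ first increases and then decreases to $-\infty$. The statements about $I$ follow from (\ref{profile}). \qed

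\smallskip
\noindent{\em Comparison geometry.} We use the following standard consequences of non-positive curvature. For $z\in M$ the diffeomorphism $\exp_z^{-1}$ is $1$-Lipschitz, the map $x\mapsto\exp_z(t\exp_z^{-1}x)$ is $t$-Lipschitz for $0\leq t\leq1$, and $\Hess(d(z,\cdot)^2/2)\geq g$. The nearest-point projection onto a closed ball is $1$-Lipschitz. Put
\[
\Sigma:=\Hess(r^2/2)-g\geq0,\qquad\psi:=\phi-h(r)\in C^2(M).
\]
The Hessian of $h(r)$ exceeds the right-hand side of the inequality in (\ref{phi}) by exactly $(h'(r)/r)\Sigma$. So
\begin{equation}\label{hesspsi}
\Hess\psi\geq-\frac{h'(r)}r\,\Sigma.
\end{equation}
As $\Sigma(\nabla r,\nabla r)=0$, the function $\psi$ is convex along rays from $o$. It vanishes at $o$ together with its gradient, so
\begin{equation}\label{psi}
\psi\geq0,\qquad\langle\nabla\psi,\nabla r\rangle\geq0.
\end{equation}

\smallskip
\noindent{\em Currents.} All currents below are integral and have compact support; see \cite{Federer}, \cite{Simon}. We write $\M$ for unweighted mass. A $k$-current $T$ has an approximate tangent plane at $\mu_T$-a.e. point. The superscripts $\top$ and $\perp$ denote components tangent and normal to this plane, and $\dv X$ is the trace over it of the covariant derivative of a vector field $X$.

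\begin{lemma}\label{cone}
Each $k$-cycle $T$ satisfies $F(T)\leq\int J(r)f\,d\mu_T$.
\end{lemma}

\noindent{\em Proof.} The image of $[0,1]\times T$ under $(t,x)\mapsto x_t:=\exp_o(t\exp_o^{-1}x)$ has boundary $T$. The Jacobian of this map along $[0,1]\times T$ is at most $rt^k$, where $r=r(x)$. By (\ref{psi}), $f(x_t)\leq f(x)e^{h(tr)-h(r)}$. Finally $\int_0^1rt^ke^{h(tr)-h(r)}dt=J(r)$. \qed

\section{Existence and generalised mean curvature}

Let $\lambda>0$. Call a $k$-cycle $T$ {\em $\lambda$-minimal} if for each $\lambda'>\lambda$ the inequality
\begin{equation}\label{almost}
\M_f(T)\leq\M_f(T+\partial S)+\lambda'\M_f(S)
\end{equation}
holds for all $(k+1)$-currents $S$ with $\M_f(S)$ sufficiently small.

\begin{proposition}\label{existence}
Let $B$ be a closed ball centred at $o$ and $0<\theta\leq1$. Consider the functional $\M_f(T)-\theta I(F(T))$ on the $k$-cycles supported in $B$.
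\begin{itemize}
\item[(i)] If $\theta<1$ then it has a minimiser.
\item[(ii)] If $T$ is a minimiser and $F(T)=V(R)$ with $0<R<R_*$ then $T$ is $K(R)$-minimal.
\end{itemize}
\end{proposition}

\noindent{\em Proof.} {\em (i)} Suppose $h\not\equiv0$. Then $F(T)\leq J(R_*)\M_f(T)$ by Lemmas \ref{model} and \ref{cone}, and $I(v)\leq A(R_*)+v/J(R_*)$. So the functional is at least $(1-\theta)\M_f(T)-A(R_*)$. If $h\equiv0$ then $F\leq C\M_f$ for cycles in $B$, and $I$ is sublinear. In either case a minimising sequence $(T_j)$ has bounded mass.

By the Federer--Fleming compactness theorem (\cite{Federer} 4.2.17) a subsequence converges to a cycle $T$ in $B$, and $T_j-T=Z_j+\partial S_j$ for currents $Z_j,S_j$ in $B$ whose masses tend to zero. Each $Z_j$ is a cycle, so Lemma \ref{cone} gives $|F(T_j)-F(T)|\leq F(T_j-T)\to0$. As $\M_f$ is lower semi-continuous, $T$ is a minimiser.

{\em (ii)} The nearest-point projection $\pi$ onto $B$ is $1$-Lipschitz, and $f\circ\pi\leq f$ by (\ref{psi}). So $\pi_\#$ does not increase $\M_f$. Given $S$ with $\M_f(S)<F(T)$ put $T':=\pi_\#(T+\partial S)=T+\partial\pi_\#S$. Then $\M_f(T')\leq\M_f(T+\partial S)$ and $F(T')\geq F(T)-\M_f(S)$. Comparing $T$ with $T'$,
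\[
\M_f(T)\leq\M_f(T+\partial S)+I(F(T))-I\big(F(T)-\M_f(S)\big).
\]
The claim follows since $I'(F(T))=K(R)$. \qed

\begin{proposition}\label{variation}
Let $T$ be $\lambda$-minimal. There is a measurable normal vector field $\bH_f$ with $|\bH_f|\leq\lambda$ such that
\begin{equation}\label{wvar}
\int\big\{\dv X+\langle\nabla\phi+\bH_f,X\rangle\big\}f\,d\mu_T=0
\end{equation}
for each $C^1$ vector field $X$ on $M$. The bounded normal field $\bH:=\bH_f+\nabla^\perp\phi$ satisfies
\begin{equation}\label{var}
\int\big\{\dv X+\langle\bH,X\rangle\big\}\,d\mu_T=0.
\end{equation}
\end{proposition}

\noindent{\em Proof.} We may assume that $X$ has compact support. Let $\varphi_t$ be its flow and $S_t$ the image of $[0,t]\times T$ under the flow. Then $T+\partial S_t=(\varphi_t)_\#T$, and as $t\downarrow0$,
\[
\M_f(S_t)\leq t\int|X^\perp|f\,d\mu_T+o(t),\qquad\M_f((\varphi_t)_\#T)=\M_f(T)+t\,\ell(X)+o(t),
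\]
where $\ell(X):=\int\{\dv X+\langle\nabla\phi,X\rangle\}f\,d\mu_T$. Applying (\ref{almost}) for $\pm X$ we get $|\ell(X)|\leq\lambda\int|X^\perp|f\,d\mu_T$. The Hahn--Banach theorem and $L^1$--$L^\infty$ duality give (\ref{wvar}). For (\ref{var}) replace $X$ by $X/f$. \qed

\section{A Sobolev inequality on extremal cycles}

In this section $T\neq0$ is a $\lambda$-minimal $k$-cycle, $\mu:=\mu_T$, and norms are taken with respect to $\mu$. For $k\geq3$ put $q:=2k/(k-2)$ and
\[
Q(u):=\int\Big\{\frac4{k(k-2)}|\nabla^\top u|^2+\frac{|\bH|^2}{k^2}u^2\Big\}d\mu.
\]

\begin{theorem}\label{sobolev}
\begin{itemize}
\item[(i)] If $k=1$ then $\int|\bH|\,d\mu\geq\sigma_1$.
\item[(ii)] If $k=2$ then $\int|\bH/2|^2d\mu\geq\sigma_2$.
\item[(iii)] If $k\geq3$ then $Q(u)\geq\sigma_k^{2/k}\|u\|_q^2$ for each $u\in C^1(M)$.
\end{itemize}
\end{theorem}

\noindent Three lemmas prepare for the proof. Given $z\in M$ and $s>0$ write $d:=d(z,\cdot)$ and
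\begin{equation}\label{bubble}
U:=\frac{2s}{s^2+d^2},\qquad\omega:=\Big(U\exp_z^{-1},\ \frac{d^2-s^2}{d^2+s^2}\Big):M\to\mathbb S^n\subset T_zM\times\mathbb R.
\end{equation}
The map $\omega$ is $s^{-1}\exp_z^{-1}$ followed by inverse stereographic projection. It is an embedding whose differential has operator norm at most $U$.

\begin{lemma}\label{hardy}
If $k=2$ then $\int|\bH/2|^2d\mu\geq\int U^2d\mu$. If $k\geq3$ then $Q(u)\geq\int U^2u^2d\mu$ for each $u\in C^1(M)$.
\end{lemma}

\noindent{\em Proof.} Put $\xi:=\nabla\log(s^2+d^2)$, so that $U^2+|\xi|^2=4/(s^2+d^2)$. By Hessian comparison,
\[
\dv\xi\geq\frac{2k}{s^2+d^2}-|\xi^\top|^2=\frac k2\big(U^2+|\xi^\perp|^2\big)+\frac{k-2}2|\xi^\top|^2.
\]
With $X=(2/k)u^2\xi$ in (\ref{var}) this gives
\[
\int U^2u^2d\mu\leq-\int\Big\{u^2\Big(|\xi^\perp|^2+\frac2k\langle\bH,\xi^\perp\rangle\Big)+\frac{k-2}ku^2|\xi^\top|^2+\frac4ku\langle\nabla^\top u,\xi^\top\rangle\Big\}d\mu.
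\]
Complete the squares in $\xi^\perp$ and $u\xi^\top$, taking $u=1$ if $k=2$. \qed

\begin{lemma}\label{balance}
Let $\nu$ be a probability measure on $M$ with compact support and no atoms. Then $\int\omega\,d\nu=0$ for some $z$ and $s$.
\end{lemma}

\noindent{\em Proof.} Put $\Psi(z,s):=\int\log U\,d\nu$. Since $U\leq\min\{2/s,1/d\}$, we have $\Psi\to-\infty$ as $s+r(z)\to\infty$. Choose $\rho>0$ so that each ball of radius $\rho$ has measure at most $1/4$. For $s<\rho$,
\[
\Psi(z,s)\leq\tfrac14\log(2/s)+\tfrac34\log(2s/\rho^2),
\]
which tends to $-\infty$ as $s\downarrow0$. So $\Psi$ attains a maximum. At that point $\int\omega\,d\nu=s(\nabla_z\Psi,\partial_s\Psi)=0$. \qed

\begin{lemma}\label{local}
Let $k\geq3$ and $\epsilon>0$. There exists $C>0$ such that for each $u\in C^1(M)$,
\[
\sigma_k^{2/k}\|u\|_q^2\leq(1+\epsilon)\frac4{k(k-2)}\|\nabla^\top u\|_2^2+C\|u\|_2^2.
\]
\end{lemma}

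\noindent{\em Proof.} Suppose first that $u$ is supported in a ball of small radius $\rho$ centred on $\spt T$. Below, $o(1)$ refers to $\rho\downarrow0$ and is uniform in the centre and in $u$. For a.e. $t>0$ the restriction $T_t$ of $T$ to $\{|u|>t\}$ is an integral current.

Let $\gamma$ be the constant for which Euclidean $k$-balls have volume equal to $\gamma\cdot(\text{perimeter})^{k/(k-1)}$. Almgren's theorem \cite{Almgren} states that a $(k-1)$-cycle $Z$ in $\mathbb R^n$ bounds a current of mass at most $\gamma\M(Z)^{k/(k-1)}$. Apply this in normal coordinates and project onto the closed ball. We obtain a current $D$ in that ball with $\partial D=\partial T_t$ and
\[
\M(D)\leq(1+o(1))\,\gamma\,\M(\partial T_t)^{k/(k-1)}.
\]
If $\M(D)\leq\M(T_t)$ then the cone $S$ over the cycle $D-T_t$ from the centre of the ball has $\M_f(S)\leq C\rho\M(T_t)\leq C\rho\M(T)$. So (\ref{almost}) applies and gives $\M_f(T_t)\leq\M_f(D)+C\rho\M(T_t)$. As $f$ is continuous, in every case
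\[
\mu(\{|u|>t\})=\M(T_t)\leq(1+o(1))\,\gamma\,\M(\partial T_t)^{k/(k-1)}.
\]

Let $u^*$ be the radially decreasing function on $\mathbb R^k$ equimeasurable with $|u|$. The coarea formula on $T$ reads $\int_{\{|u|>t\}}|\nabla^\top u|\,d\mu=\int_t^\infty\M(\partial T_\tau)\,d\tau$. The usual proof of the P\'olya--Szeg\H{o} inequality therefore gives $\int|\nabla u^*|^2dx\leq(1+o(1))\|\nabla^\top u\|_2^2$. The sharp Sobolev inequality in $\mathbb R^k$ (\cite{Aubin}, \cite{Talenti}) is
\[
\sigma_k^{2/k}\|u^*\|_{L^q(\mathbb R^k)}^2\leq\frac4{k(k-2)}\int|\nabla u^*|^2dx.
\]
For small $\rho$ this proves the claim for such $u$, with $C=0$.

In general choose finitely many smooth functions $\zeta_i$ supported in balls of this kind with $\sum\zeta_i^2=1$ near $\spt T$. Then use $\|u\|_q^2\leq\sum\|\zeta_iu\|_q^2$ and $\sum|\nabla^\top(\zeta_iu)|^2=|\nabla^\top u|^2+u^2\sum|\nabla^\top\zeta_i|^2$. \qed

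\smallskip
\noindent{\em Proof of Theorem \ref{sobolev}.} {\em (i)} By \cite{Federer} 4.2.25, $T$ is a countable sum of simple closed Lipschitz curves $T_i$ with $\mu=\sum\mu_{T_i}$. By additivity of $\M_f$ each $T_i$ is $\lambda$-minimal. Parametrise it by arc-length and repeat the proof of Proposition \ref{variation} with Lipschitz vector fields along the curve. This shows that the curve is of class $C^{1,1}$. The curvature vectors of two such curves agree a.e. on their intersection, so the curvature vector of $T_i$ is $\bH$. A closed curve in a Cartan--Hadamard manifold has total curvature at least $2\pi$ (\cite{Szenthe}; the $C^{1,1}$ case follows by smoothing).

{\em (ii)} In Lemma \ref{hardy} take for $z$ a point where $T$ has an approximate tangent plane, and let $s\downarrow0$. The multiplicity there is at least one, so
\[
\liminf_{s\downarrow0}\int U^2d\mu\geq\int_{\mathbb R^2}\frac{4\,dx}{(1+|x|^2)^2}=4\pi.
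\]

{\em (iii)} By (\ref{var}) the operator $\nabla^\top$ on $C^1(M)$ is closable in $L^2(\mu)$. Let $W$ be the domain of its closure. Lemmas \ref{hardy} and \ref{local} extend to $W$. The form $\|\nabla^\top u\|_2^2$ on $W$ is a Dirichlet form that satisfies a Sobolev inequality, so its semigroup maps $L^2$ boundedly into $L^\infty$ (\cite{Davies} Section 2.4). As $\mu$ is finite the semigroup is Hilbert--Schmidt, and hence $W$ embeds compactly in $L^2(\mu)$.

Suppose for a contradiction that
\[
m:=\inf\{Q(u):u\in W,\ \|u\|_q=1\}<\sigma_k^{2/k}.
\]
Take a minimising sequence $u_j\geq0$ that converges to $u$ weakly in $W$, in $L^2$ and a.e., and put $\tau:=\|u\|_q^q$. Then $Q(u_j)=Q(u)+Q(u_j-u)+o(1)$, and $\|u_j-u\|_q^q\to1-\tau$ by the Brezis--Lieb lemma. Lemma \ref{local} gives
\[
m\geq m\tau^{2/q}+\sigma_k^{2/k}(1-\tau)^{2/q}\geq m\tau+\sigma_k^{2/k}(1-\tau).
\]
So $\tau=1$ and $u$ is a minimiser. Writing $Q(\cdot,\cdot)$ for the bilinear form,
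\begin{equation}\label{EL}
Q(u,v)=m\int u^{q-1}v\,d\mu\quad\text{for }v\in W.
\end{equation}

Let $v\in C^1(M)$ with $\int u^qv\,d\mu=0$. By (\ref{EL}) with test function $uv^2$,
\[
Q(uv)=m\int u^qv^2d\mu+\frac4{k(k-2)}\int u^2|\nabla^\top v|^2d\mu.
\]
Expand $Q(u+tuv)\geq m\|u+tuv\|_q^2$ to second order in $t$. Since $q-2=4/(k-2)$, the result is
\begin{equation}\label{second}
\int u^2|\nabla^\top v|^2d\mu\geq km\int u^qv^2d\mu.
\end{equation}
Choose $z$ and $s$ as in Lemma \ref{balance} for $\nu=u^q\mu$. Sum (\ref{second}) over the components $\omega_j$ of $\omega$ and use Lemma \ref{hardy}:
\[
m\leq\frac1k\int u^2\sum_j|\nabla^\top\omega_j|^2d\mu\leq\int U^2u^2d\mu\leq Q(u)=m.
\]
So $m>0$ and all three inequalities are equalities. Put $\Omega:=\{u>0\}$.

By the third equality $u$ is a null vector of the non-negative form $Q(v)-\int U^2v^2d\mu$. Comparing with (\ref{EL}) we find that $mu^{q-2}=U^2$ a.e. on $\Omega$. Hence
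\begin{equation}\label{mass}
\int_\Omega U^kd\mu=m^{k/2}<\sigma_k.
\end{equation}
By the second equality $U^{-1}d\omega$ is isometric on the tangent plane of $T$ a.e. on $\Omega$. So $\omega$ carries the part of $T$ in $\Omega$ to a non-zero integral $k$-varifold in $\mathbb S^n$ whose mass is the integral in (\ref{mass}). By the first equality each $\omega_j$ gives equality in (\ref{second}), and therefore
\[
\int_\Omega U^{k-2}\langle\nabla^\top\omega_j,\nabla^\top v\rangle\,d\mu=k\int_\Omega U^k\omega_jv\,d\mu\quad\text{for }v\in C^1(M).
\]
Take $v=X_j\circ\omega$, where $X$ is a vector field tangent to $\mathbb S^n$, and sum over $j$. This shows that the varifold is stationary in $\mathbb S^n$. The cone over it is then stationary in $\mathbb R^{n+1}$, and has density at least one at the vertex by upper semi-continuity (\cite{Simon} Section 17). So the mass is at least $\sigma_k$, which contradicts (\ref{mass}). \qed

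\section{Two inequalities in one variable}

This section concerns the model near the sphere of radius $1$. Here $r\geq0$ is a real variable and $t:=r-1$. Put
\[
y:=h'/k,\quad\varepsilon:=y(1),\quad\delta:=y'(1),\quad w:=1+\varepsilon-y,\quad b_0:=e^{-\varepsilon(r^2-1)}.
\]
By (\ref{h}), $0\leq\varepsilon\leq\delta$, and $\varepsilon=0$ only if $\delta=0$. Convexity of $y$ and monotonicity of $y/r$ give respectively
\begin{equation}\label{tangent}
w\leq1-\delta t,\qquad e^{-2(h(r)-h(1))/k}\leq b_0.
\end{equation}
We also have
\begin{equation}\label{Kw}
\frac rk\big(K(r)-K(1)\big)=1-rw\geq(\delta-1)t+\delta t^2.
\end{equation}
The two lemmas correspond to the two signs of $K'(1)=k(\delta-1)$.

\begin{lemma}\label{small}
Suppose $\delta<1$. Put
\[
\alpha_0:=\frac{2(\varepsilon+\delta)}{1-\delta},\qquad\alpha:=\max\Big\{\alpha_0,\frac{2y}r\Big\},\qquad G:=b_0w^2+\alpha(rw-1).
\]
Then
\begin{itemize}
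\item[(i)] $\alpha$ is continuous and non-decreasing, and $\alpha\geq2b_0y/r$;
\item[(ii)] if $\delta=0$ then $G=1-y^2-2y/r$;
\item[(iii)] if $\delta>0$ then $G\leq1$, with equality only at $r=1$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.} {\em (i)} The first claim is clear. For $r\geq1$ we have $b_0\leq1$. For $r\leq1$ we have $2b_0y/r\leq2\varepsilon e^\varepsilon\leq2\varepsilon/(1-\varepsilon)\leq\alpha_0$.

{\em (ii)} In this case $b_0=1$, $w=1-y$ and $\alpha=2y/r$.

{\em (iii)} Clearly $G(1)=1$. Let $r\neq1$. If $r<1$ then $\alpha=\alpha_0$ and $w\geq1$, so the following three cases are exhaustive.

(a) {\em $\alpha=\alpha_0$ and $w>0$.} Put $a:=\varepsilon+\delta$, $\beta:=\alpha_0\delta$ and $x:=\varepsilon(r^2-1)$. Then $x>-1$ and $x\neq0$, so $b_0<1/(1+x)$. By (\ref{tangent}),
\[
G<\frac{(1-\delta t)^2}{1+x}+2at-\beta t^2.
\]
To see that the right-hand side is at most $1$, expand to get
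\[
(1+x)(1-2at+\beta t^2)-(1-\delta t)^2=t^2\big\{\beta(1-\varepsilon)-\delta^2+\varepsilon(1-2a+\beta r^2-2ar)\big\}.
\]
As $\varepsilon\leq\delta$ we have $\beta(1-\varepsilon)\geq2a\delta$ and $\beta r^2-2ar\geq-a^2/\beta\geq\delta-1$. So the expression in braces is at least $(\delta-\varepsilon)(2a-\delta)\geq0$.

(b) {\em $r>1$, $\alpha=2y/r$ and $w>1/r$.} Here $y=\varepsilon+(1-w)$, $1-w\geq\varepsilon t>0$ and $w-1/r\leq t/r$. So
\[
G\leq w^2+2y\Big(w-\frac1r\Big)=1-(1-w)^2-\frac{2(1-w)}r+2\varepsilon\Big(w-\frac1r\Big)<1.
\]

(c) {\em $r>1$ and $w\leq1/r$.} If $w>-1$ then $G\leq w^2<1$. If $w\leq-1$ then $y\geq|w|$ and $G\leq w^2+2yw<0$. \qed

\begin{lemma}\label{large}
Suppose $\delta>1$ and $R_*>1$. Then for $r\neq1$,
\[
J(r)<J(1)+\frac{J'(1)}{\delta-1}\,(1-rw).
\]
\end{lemma}

\noindent{\em Proof.} Note that $J'(1)>0$. As $K$ is strictly convex and $K'(1)>0$, the set $\{K\leq K(1)\}$ is an interval $[r_1,1]$. For $r<r_1$ we have $J(r)<J(1)$ and $1-rw>0$, and the claim holds.

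On $[r_1,1]$ we have $K\leq K(1)$ and $J\leq J(1)$, so $J'\geq J'(1)$ by (\ref{Jode}). On $(1,+\infty)$ the same equation shows that $J'\leq J'(1)$ wherever $J\geq J(1)$. Hence $J(r)\leq J(1)+J'(1)t$ for all $r\geq r_1$, and the claim follows from (\ref{Kw}). \qed

\section{A comparison theorem for extremal cycles}

\begin{theorem}\label{comparison}
Let $0<R<R_*$ and let $T$ be a $K(R)$-minimal $k$-cycle with $F(T)=V(R)$ and $\M_f(T)\leq A(R)$. Then $\M_f(T)=A(R)$. Moreover,
\begin{itemize}
\item[(i)] if $h'(R)=0$ then $\phi=0$ on $\spt T$;
\item[(ii)] if $h'(R)>0$ then $r=R$ on $\spt T$.
\end{itemize}
\end{theorem}

\noindent{\em Proof.} The hypotheses are preserved if $g$ is replaced by $R^{-2}g$ and $h$ by $h(R\,\cdot)$. So we may assume that $R=1$ and use the notation of Section 5. Put
\[
\eta:=\frac{\phi-h(1)}k,\qquad\nu:=\frac{f\mu_T}{A(1)}=\frac{e^{k\eta}\mu_T}{\sigma_k},\qquad p:=\nu(M)\in(0,1].
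\]
We must show that $p=1$. Define the vector fields
\[
Y:=\nabla\eta,\qquad\chi:=\frac{\nabla\psi}k=Y-y\nabla r,\qquad N:=\frac{\bH_f}k,\qquad\zeta:=N+y\nabla r.
\]
The field $N$ is normal to $T$, $|N|\leq1+\varepsilon$, and $N+Y=\zeta+\chi$.

\smallskip
\noindent{\em Step 1: the first variation.} Let $0\leq b\in C^1(M)$, and let $\alpha$ be a continuous non-decreasing function of $r$ with $\alpha\geq2by/r$. We claim that
\begin{equation}\label{minkowski}
\int\big\{\alpha(1+r\langle\zeta,\nabla r\rangle)+L\big\}d\nu\leq0,\quad\text{where }L:=2b\langle\zeta+\chi,\chi\rangle+\frac2k\langle\nabla^\top b,\chi\rangle.
\end{equation}
Approximating $\alpha$ from above, we may assume that it is smooth and is constant near $0$. Put
\[
X:=\alpha r\nabla r+2b\chi.
\]
Let $\operatorname{tr}^\top$ denote the trace over the tangent plane of $T$. By (\ref{hesspsi}) and $\alpha'\geq0$,
\[
\dv X\geq k\alpha+\Big(\alpha-\frac{2by}r\Big)\operatorname{tr}^\top\Sigma+2\langle\nabla^\top b,\chi\rangle\geq k\alpha+2\langle\nabla^\top b,\chi\rangle.
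\]
Equation (\ref{wvar}) says that $\int\{k^{-1}\dv X+\langle\zeta+\chi,X\rangle\}d\nu=0$. Since $\langle\chi,\nabla r\rangle\geq0$ by (\ref{psi}), this gives (\ref{minkowski}).

\smallskip
\noindent{\em Step 2: the case $\delta\geq1$.} Here $h'(1)>0$. Take $\alpha=1$ and $b=0$ in (\ref{minkowski}). As $\langle\zeta,\nabla r\rangle\geq-w$,
\begin{equation}\label{dilation}
\int(1-rw)\,d\nu\leq0.
\end{equation}
By Lemma \ref{cone},
\begin{equation}\label{volume}
pJ(1)\leq J(1)=\frac{F(T)}{A(1)}\leq\int J(r)\,d\nu.
\end{equation}
If $\delta=1$ then (\ref{Kw}) and (\ref{dilation}) force $r=1$ $\nu$-a.e. If $\delta>1$ the same conclusion follows on integrating the inequality of Lemma \ref{large} and using (\ref{dilation}) and (\ref{volume}). In both cases (\ref{volume}) then gives $p=1$.

\smallskip
\noindent{\em Step 3: a lower bound for a curvature integral.} From now on $\delta<1$. Put
\[
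b:=\begin{cases}e^{-2\eta}&\text{if }k\geq2,\\e^{-2\eta+3\psi/2}&\text{if }k=1,\end{cases}
\qquad D:=b\big(|N+Y|^2-\min\{1,2/k\}\,|Y^\top|^2\big).
\]
In each case $b=e^{-2(h(r)-h(1))/k}e^{-c\psi}$ with $c>0$. So $b\leq b_0$ by (\ref{psi}) and (\ref{tangent}). We claim that
\begin{equation}\label{lower}
\int D\,d\nu\geq p^{1-2/k}.
\end{equation}
Note that $|\bH/k|^2=|N+Y^\perp|^2=|N+Y|^2-|Y^\top|^2$. For $k\geq3$, (\ref{lower}) is Theorem \ref{sobolev} {\em (iii)} with $u=e^{(k-2)\eta/2}$. For $k=2$ it is Theorem \ref{sobolev} {\em (ii)}. For $k=1$, Theorem \ref{sobolev} {\em (i)} and the Cauchy--Schwarz inequality give
\[
1\leq\Big(\int|\bH|e^{-\eta}d\nu\Big)^2\leq\int D\,d\nu\int e^{-3\psi/2}d\nu\leq p\int D\,d\nu.
\]

\smallskip
\noindent{\em Step 4: an upper bound for the same integral.} Since $|\zeta+\chi|^2=|\zeta|^2+2\langle\zeta+\chi,\chi\rangle-|\chi|^2$,
\[
b|\zeta|^2+L-D=b|\chi|^2+\min\{1,2/k\}\,b|Y^\top|^2+\frac2k\langle\nabla^\top b,\chi\rangle.
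\]
For $k\geq2$ we have $\nabla b=-2bY$, and the right-hand side is at least $(2/k)b|Y^\top-\chi|^2$. For $k=1$ we have $2\nabla b=b(3\chi-4Y)$, and it is at least $b|Y^\top-2\chi^\top|^2$. So $D\leq b|\zeta|^2+L$.

Let $\alpha$ be as in Lemma \ref{small}. It is admissible in Step 1 because $b\leq b_0$. Hence
\begin{equation}\label{upper}
\int D\,d\nu\leq\int\Gamma\,d\nu,\qquad\Gamma:=b|\zeta|^2-\alpha(1+r\langle\zeta,\nabla r\rangle).
\end{equation}
Put $\tau:=\langle N,\nabla r\rangle\geq-(1+\varepsilon)$. Then
\[
\Gamma\leq b_0\big((1+\varepsilon)^2+2y\tau+y^2\big)-\alpha(1+r\tau+ry).
\]
The right-hand side is non-increasing in $\tau$ by Lemma \ref{small} {\em (i)}, and equals $G(r)$ when $\tau=-(1+\varepsilon)$. So $\Gamma\leq G(r)\leq1$. With (\ref{lower}) and (\ref{upper}) this yields $p^{1-2/k}\leq p$. Therefore $p=1$, and $\Gamma=G(r)=1$ $\nu$-a.e.

If $h'(1)>0$ then $\delta>0$, and $r=1$ $\nu$-a.e. by Lemma \ref{small} {\em (iii)}. If $h'(1)=0$ then $\varepsilon=\delta=0$, and $y(r)=0$ $\nu$-a.e. by Lemma \ref{small} {\em (ii)}. At such points $h(r)=0$ and $1=\Gamma=b|N|^2\leq e^{-c\psi}$, so $\phi=\psi=0$. By continuity these identities hold on $\spt T$. \qed

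\section{Proofs of the main results}

\noindent{\em Proof of Theorem \ref{filling}.} Suppose that the inequality fails for a cycle $T_0$. Choose $\theta\in(0,1)$ with $\M_f(T_0)<\theta I(F(T_0))$, and a closed ball $B$ centred at $o$ that contains $\spt T_0$. The minimiser $T$ of Proposition \ref{existence} satisfies
\[
\M_f(T)<\theta I(F(T)).
\]
In particular $F(T)>0$. If $F(T)\geq v_*$ then Lemmas \ref{model} and \ref{cone} would give $\M_f(T)\geq F(T)/J(R_*)=I(F(T))$. So $F(T)=V(R)$ with $0<R<R_*$. Then $T$ is $K(R)$-minimal and $\M_f(T)<A(R)$, which contradicts Theorem \ref{comparison}. \qed

\smallskip
\noindent{\em Proof of Theorem \ref{main}.} Let $k=n-1$, and suppose first that $E$ is bounded. Let $[E]$ be the current of integration over $E$ and $T:=\partial[E]$. By the constancy theorem $[E]$ is the only current with compact support and boundary $T$. So $F(T)=V_f(E)$ and $\M_f(T)=P_f(E)$, and Theorem \ref{filling} gives (\ref{iso}). For general $E$ and a.e. $t>0$,
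\[
P_f(E\cap B(o,t))\leq P_f(E)+\int_{E\cap\partial B(o,t)}f\,d\mathcal H^{n-1}.
\]
Since $V_f(E)<+\infty$ the last term tends to zero along a sequence of such $t\to\infty$. So (\ref{iso}) follows from the continuity of $I$.

For $v\leq v_*$ equality holds for a centred ball in $\mathbb R^n$ with $\phi=h(|x|)$. Let $v>v_*$ and $a:=(v/v_*)^{1/k}>1$. Choose smooth convex functions $\varphi_j$ on $[0,+\infty)$ with $\varphi_j(r)=r$ near $0$ and $\varphi_j(r)\to ar$ locally uniformly. The metric $dr^2+\varphi_j^2g_{\mathbb S^k}$ on $\mathbb R^n$ is complete. Its sectional curvatures lie between $-\varphi_j''/\varphi_j$ and $(1-\varphi_j'^2)/\varphi_j^2$, and so are non-positive. Take $\phi=h(r)$. The centred ball of weighted volume $v$ has radius tending to $R_*$, and its weighted perimeter tends to $a^kA(R_*)=I(v)$. \qed

\smallskip
\noindent{\em Proof of Theorem \ref{equality}.} Put $T:=\partial[E]$. By Theorem \ref{filling}, $T$ minimises $\M_f-I\circ F$. If $v<v_*$ then Proposition \ref{existence} {\em (ii)} with $\theta=1$ shows that Theorem \ref{comparison} applies to $T$.

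{\em (i)} Here $h'(R)=0$, and $R<R_*$ because $J'=1/n$ on $(0,R]$. So $\phi=0$ on $\spt T$. Up to a null set $E$ is a union of bounded components of $M\setminus\spt T$. A geodesic through a point of such a component meets $\spt T$ on both sides. As $\phi$ is convex and non-negative, it vanishes on $E$. Thus $E$ gives equality in the unweighted Euclidean isoperimetric inequality on $M$. By the rigidity theorem of \cite{O1}, a bounded set of positive volume with this property agrees up to a null set with an open region isometric to a Euclidean ball.

{\em (ii)} Put $R':=\min\{R,R_*\}$. We claim that $\spt T\subset\partial B(o,R')$. For $v<v_*$ this is Theorem \ref{comparison} {\em (ii)}. For $v\geq v_*$ it follows from Lemma \ref{cone}, because $F(T)=J(R_*)\M_f(T)$ and $R_*$ is the only maximum point of $J$. By the constancy theorem $E=B(o,R')$ up to a null set.

In geodesic polar coordinates write $f\,d\mathrm{vol}=\Theta\,e^{h(r)}r^k\,dr\,d\vartheta$. The function $\Theta$ is the product of $e^\psi$ and the Jacobian of $\exp_o$. Both factors equal $1$ at $o$ and are non-decreasing in $r$. If $v<v_*$ then the identity $V_f(E)=V(R)$ forces $\Theta=1$ on $E$. If $v\geq v_*$ then the identity $V_f(E)=J(R_*)P_f(E)$ forces $\Theta$ to be constant along each ray in $E$. So again $\Theta=1$, and $v=v_*$. In both cases $\psi=0$ on $E$ and $\exp_o$ has Jacobian $1$ on the ball of radius $R$. As $\exp_o$ does not decrease lengths, it is an isometry there. \qed

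\end{document}
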